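\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}

\newcommand{\qed}{\nobreak\hfill$\square$}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\qed\bigskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Def}{\mathrm{Def}}
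\newcommand{\Ins}{\mathrm{Ins}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\incl}{\mathrm{incl}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Chat}{\widehat{\mathcal{C}}}
\newcommand{\Bhat}{\widehat{B}}
\newcommand{\Ebar}{\bar{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\title{Simple Fibered Biset Functors\\ for Arbitrary Fiber Groups\footnote{MR Subject Classification 19A22, 20C15, 20C25}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Boltje and Co\c{s}kun parametrized the simple $A$-fibered biset functors in terms of reduced pairs, and identified these pairs when the torsion subgroup of $A$ is divisible and locally cyclic. We make the classification explicit for every abelian group $A$. We determine all reduced pairs and all minimal groups of every simple functor, and we characterize the groups $A$ for which minimal groups are unique. We also show that the group extension which governs the classification need not split.
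\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

A biset functor in the sense of Bouc, see \cite{Bouc96} and \cite{BoucBook}, attaches to each finite group a module over a commutative ring $k$, with induction, restriction, inflation and deflation maps between these modules. The simple biset functors correspond to pairs consisting of a finite group $G$ and a simple $k\Out(G)$-module. In \cite{BC}, Boltje and Co\c{s}kun added a further operation, multiplication by homomorphisms into a fixed abelian group $A$. The resulting {\em $A$-fibered biset functors} include character rings and trivial source rings, with $A$ the unit group of the ground field. They have been studied further in \cite{AC}, \cite{BY} and \cite{CM}.

The main theorem of \cite{BC}, Theorem~9.2 there, parametrizes the simple $A$-fibered biset functors by linkage classes of quadruples $(G,K,\kappa,[V])$. Here $K$ is a normal subgroup of the finite group $G$, the homomorphism $\kappa\colon K\to A$ is $G$-stable, and $V$ is a simple module for a certain group $\Gamma_{(G,K,\kappa)}$. The pair $(K,\kappa)$ has to be {\em reduced}: an idempotent attached to it must not be a sum of morphisms which factor through groups of order less than $|G|$. To apply the theorem one needs to know which pairs have this property. The answer is given in \cite[Corollary~10.13]{BC} if the torsion subgroup of $A$ is divisible and locally cyclic, by Romero \cite[Lemma~15]{Romero} if $A$ has prime order, and by Arslan and Co\c{s}kun \cite[Section~3]{AC} if $A$ and $G$ are both cyclic $p$-groups. The general case was left open in \cite{BC}, and to our knowledge it has remained open, even for the unit groups of finite fields.

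The purpose of this paper is to complete the classification, with no hypothesis on $A$ or $k$. Our main result, Theorem~\ref{thm main}, says that $(K,\kappa)$ is reduced if and only if $\kappa$ is faithful and
\begin{equation}\label{eqn criterion}
  \kappa^{-1}(A^{p^n})\le G'\,G^{p^{n+1}}\qquad\text{for all primes $p$ and all $n\ge0$.}
\end{equation}
Here $G'$ is the derived subgroup and $G^m$ is the subgroup generated by the $m$-th powers.

In Sections~\ref{sec A-groups} and \ref{sec bisets} we enlarge the fibered biset category. The new objects are the central extensions $E$ of finite groups by $A$, and the old ones are the split extensions. The functor category does not change, and transitive bisets now decompose just as they do in Bouc's theory. In Section~\ref{sec simple} we can therefore follow Bouc's argument. The simple functors correspond to the isomorphism classes of pairs $(E,V)$, where $V$ is a simple module for the group $\Out_A(E)$ of outer automorphisms which fix $A$ pointwise. Neither reduced pairs nor linkage occur in this form of the classification, and it holds on every class of finite groups that is closed under sections. It also covers the case where $A$ has infinitely many elements of some prime order, in which the sums defining the idempotents $f_{(K,\kappa)}$ of \cite[4.3]{BC} can be infinite. The use of central extensions was suggested by the cohomological criterion for linkage in \cite[Proposition~5.3]{BC}.

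The minimal groups of the functor attached to $(E,V)$ are the subgroups $G$ of smallest order with $GA=E$. In Section~\ref{sec supplements} we determine all these subgroups and give a formula for their order. This problem is a relative of the construction of covering groups by Schur and Yamazaki, see \cite{MS}, but it concerns one cohomology class rather than all classes at once. In Section~\ref{sec reduced} we deduce the criterion (\ref{eqn criterion}), and we remove the hypothesis on $A$ from the decomposition theorem \cite[Theorem~10.14]{BC}.

Section~\ref{sec minimal} is about minimal groups. Romero \cite[Corollary~10 and Example~12]{Romero} showed that they are unique if $A$ has prime order, but not if $A$ is cyclic of order $4$. We prove that they are always unique if and only if $A$ has no element of order $p^2$ for any prime $p$, and that otherwise their number is unbounded. We also prove that a minimal group can always be found among the sections of a group on which the functor does not vanish if and only if $A$ has no element of order $p^3$ for any prime $p$.

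In Section~\ref{sec Gamma} we turn to $\Gamma_{(G,K,\kappa)}$. The exact sequence for this group in \cite[Proposition~7.2]{BC} needs a correction, since its first map can have a kernel. We compute this kernel. We then answer the question in \cite[Remark~7.3(b)]{BC}: whenever $A$ has non-trivial torsion, there is a reduced pair for which the sequence is exact and does not split. Section~\ref{sec examples} contains examples.

\bigskip
{\bf Notation}\quad
Throughout, $k$ is a commutative ring with $1\neq0$ and $A$ is a multiplicatively written abelian group. Replacing $A$ by its torsion subgroup changes neither the fibered biset category, see \cite[Remark~3.3(b)]{BC}, nor the condition (\ref{eqn criterion}). {\em We therefore assume from now on that $A$ is a torsion group.} For any other fiber group, the statements are to be applied to its torsion subgroup.

For a group $G$ we set $G^*:=\Hom(G,A)$, $c_g(x):=gxg^{-1}$ and $[g,x]:=gxg^{-1}x^{-1}$. A section of $G$ is a quotient of a subgroup. The $p$-primary part of an abelian group $B$ is denoted by $B_p$. For $U\le G\times H$ we write $p_1(U)$ and $p_2(U)$ for the projections, and we set $k_1(U):=\{g\mid (g,1)\in U\}$ and $k_2(U):=\{h\mid(1,h)\in U\}$. All statement numbers in \cite{BC}, and our comments on that paper, refer to its arXiv version of December 2016.

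%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$A$-groups and their supplements}\label{sec A-groups}

We first recall the definitions from \cite{BC} that we need. Then we attach a central extension to each triple $(G,K,\kappa)$.

\begin{nothing}{\bf Fibered bisets.}\quad
Let $G$ and $H$ be finite groups. An {\em $A$-fibered $(G,H)$-biset} is a $(G,H)$-biset $X$ with a commuting free action of $A$ that has finitely many orbits. The isomorphism classes of the transitive ones form a basis of a $k$-module $B_k^A(G,H)$. The category $\calC=\calC_k^A$ has the finite groups as objects and $\Hom_{\calC}(H,G)=B_k^A(G,H)$. Composition is induced by $X\otimes_{AH}Y$, the union of the free $A$-orbits of $X\times_{H\times A}Y$. An {\em $A$-fibered biset functor} is a $k$-linear functor from $\calC$ to the category of $k$-modules. A {\em minimal group} for such a functor is a group of smallest order on which it does not vanish.

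Let $\calM_G$ be the set of pairs $(K,\kappa)$ with $K\le G$ and $\kappa\in K^*$, and let $\calM_G^G$ be the set of pairs fixed under conjugation. The {\em stabilizing pair} $(U,\phi)\in\calM_{G\times H}$ of $x\in X$ is defined by $U:=\{(g,h)\mid gxh^{-1}\in Ax\}$ and $gxh^{-1}=\phi(g,h)x$. If $X$ is transitive we write $X=\left(\frac{G\times H}{U,\phi}\right)$. The {\em left} and {\em right invariants} of $(U,\phi)$ are
\[
  (p_1(U),k_1(U),\phi_1)\quad\text{and}\quad(p_2(U),k_2(U),\phi_2)\,,
\]
where $\phi_1(g):=\phi(g,1)$ and $\phi_2(h):=\phi(1,h)^{-1}$.
\end{nothing}

\begin{nothing}{\bf Reduced pairs and linkage.}\quad
For $(K,\kappa)\in\calM_G^G$, let $e_{(K,\kappa)}\in B_k^A(G,G)$ be the basis element given by $U=\{(g,h)\mid gh^{-1}\in K\}$ and $\phi(g,h)=\kappa(gh^{-1})$. Let $I_G$ be the ideal of $B_k^A(G,G)$ spanned by the morphisms that factor through a group of order less than $|G|$. The pair $(K,\kappa)$, or the triple $(G,K,\kappa)$, is {\em reduced} if $e_{(K,\kappa)}\notin I_G$.

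Triples $(G,K,\kappa)$ and $(H,L,\lambda)$ are {\em linked} if they are the left and right invariants of some $(U,\phi)\in\calM_{G\times H}$. The basis elements of $B_k^A(G,G)$ with both invariants equal to $(G,K,\kappa)$ form a group $\Gamma_{(G,K,\kappa)}$. A basis element linking two triples induces an isomorphism between their groups. Quadruples $(G,K,\kappa,[V])$ and $(H,L,\lambda,[W])$, with simple modules $V$ and $W$ over the respective group algebras, are {\em linked} if such an isomorphism carries $[W]$ to $[V]$.
\end{nothing}

\begin{definition}
(a) An {\em $A$-group} is a group $E$ together with an embedding of $A$ as a central subgroup of finite index. We view $A$ as a subgroup of $E$, and we set $\Ebar:=E/A$ and $\deg E:=|\Ebar|$. An {\em $A$-homomorphism} is a homomorphism of $A$-groups which is the identity on $A$. Isomorphisms of $A$-groups are always $A$-homomorphisms. Thus an isomorphism class of $A$-groups is the same as an isomorphism class of finite groups $\Ebar$ equipped with a class $c\in H^2(\Ebar,A)$. We write $\Aut_A(E)$ for the group of $A$-automorphisms and set $\Out_A(E):=\Aut_A(E)/\Inn(E)$.

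\smallskip
(b) An {\em $A$-section} of $E$ is an $A$-group $P/N$ with $A\le P\le E$, $N\trianglelefteq P$ and $N\cap A=1$. Its degree is $|P:A|/|N|$, which is less than $\deg E$ unless $P=E$ and $N=1$.

\smallskip
(c) A {\em supplement} in $E$ is a finite subgroup $G$ with $GA=E$. We denote the smallest order of a supplement by $m(E)$, and we call a supplement of this order a {\em smallest supplement}.
\end{definition}

Supplements exist. Indeed, if $G$ is generated by a transversal of $A$ in $E$, then $G\cap A$ has finite index in $G$. So it is a finitely generated abelian torsion group, and $G$ is finite. Every supplement $G$ is normal in $E$ and satisfies $G'=E'$.

\begin{nothing}\label{noth central product}{\bf The $A$-group of a triple.}\quad
Let $G$ be a finite group. The normal subgroups of $G\times A$ which meet $A$ trivially are precisely the groups $N_\kappa:=\{(x,\kappa(x)^{-1})\mid x\in K\}$ with $(K,\kappa)\in\calM_G^G$. We set
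\[
  G\circ_\kappa A:=(G\times A)/N_\kappa\,.
\]
This is an $A$-group of degree $|G:K|$, in which the image of $G$ is a supplement isomorphic to $G/\ker(\kappa)$. If $\kappa$ is faithful we identify $G$ with its image. Then $K=G\cap A$ and $\kappa$ is the inclusion.

Conversely, if $G$ is a supplement in an $A$-group $E$, then multiplication $G\times A\to E$ identifies $E$ with the $A$-group of the triple $(G,G\cap A,\incl)$.
\end{nothing}

\begin{lemma}\label{lem sections}
Let $G$ be a supplement in $E$. Then every $A$-section of $E$ has a supplement which is isomorphic to a section of $G$.
\end{lemma}

\begin{proof}
If $P/N$ is an $A$-section then $P=(G\cap P)A$. So the image of $G\cap P$ is a supplement in $P/N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fibered bisets over $A$-groups}\label{sec bisets}

In this section we embed $\calC$ in a category whose objects are the $A$-groups, and we translate linkage and the groups $\Gamma_{(G,K,\kappa)}$ into this language. The computations are modelled on those for ordinary bisets in \cite[Section~2.3]{BoucBook}.

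\begin{nothing}{\bf The category $\Chat$.}\quad
Let $E$, $F$ and $L$ be $A$-groups. We call an $(E,F)$-biset $X$ {\em fibered} if $ax=xa$ for all $a\in A$ and $x\in X$, and if $A$ acts freely with finitely many orbits. If $Y$ is a fibered $(F,L)$-biset, let $X\otimes_FY$ be the union of the free $A$-orbits of $X\times_FY$. This is a fibered $(E,L)$-biset.

The product is associative. Indeed, an element of $A$ which fixes $[x,y]$ or $[y,z]$ also fixes $[x,y,z]$. Hence both bracketings give the union of the free $A$-orbits of $X\times_FY\times_LZ$.

Let $\Bhat(E,F)$ be the free $k$-module on the isomorphism classes of transitive fibered $(E,F)$-bisets. We obtain a $k$-linear category $\Chat$ whose objects are the $A$-groups, with $\Hom_{\Chat}(F,E):=\Bhat(E,F)$. The identity of $E$ is the biset $E$.

For finite groups $G$ and $H$, a fibered $(G\times A,H\times A)$-biset is the same as an $A$-fibered $(G,H)$-biset, and the two tensor products agree. So $G\mapsto G\times A$ identifies $\calC$ with a full subcategory of $\Chat$.
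\end{nothing}

\begin{nothing}\label{noth core}{\bf The core of a transitive biset.}\quad
A transitive $(E,F)$-biset $X$ is determined by the stabilizer $\{(e,f)\mid ex=xf\}$ of a point $x$, and this subgroup $U\le E\times F$ is unique up to conjugacy. The biset is fibered if and only if $U\cap(A\times A)=\{(a,a)\mid a\in A\}$. By Goursat's lemma, these are the subgroups
\[
  U=\{(e,f)\in P\times Q\mid eN=\eta(fM)\}\,,
\]
where $P/N=p_1(U)/k_1(U)$ is an $A$-section of $E$, $Q/M=p_2(U)/k_2(U)$ is an $A$-section of $F$, and $\eta\colon Q/M\to P/N$ is an isomorphism of $A$-groups. We call $P/N$ the {\em core} of $X$. Up to isomorphism it does not depend on $x$.

The biset $X$ factors through its core:
\begin{equation}\label{eqn factorization}
  X\cong (E/N)\otimes_{P/N}(M\backslash F)\,,
\end{equation}
where $P/N$ acts on $M\backslash F$ via $\eta^{-1}$. In fact, both factors are fibered, their product over $P/N$ is transitive, and the stabilizer of $[N,M]$ is $U$.
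\end{nothing}

\begin{lemma}\label{lem core}
Let $X$ be a fibered $(E,F)$-biset and let $Y$ be a fibered $(F,L)$-biset. The core of every orbit of $X\otimes_FY$ is isomorphic to an $A$-section of $F$.
\end{lemma}

\begin{proof}
Let $[x,y]\in X\otimes_FY$, and let $U$, $V$ and $W$ be the stabilizers of $x$, $y$ and $[x,y]$. Then $(e,l)\in W$ if and only if $(e,f)\in U$ and $(f,l)\in V$ for some $f\in F$. The subgroup $D:=p_2(U)\cap p_1(V)$ of $F$ contains $A$. For $f\in D$ choose $e$ with $(e,f)\in U$. Then $e\in p_1(W)$, and $e$ is unique modulo $k_1(U)\le k_1(W)$. Hence $f\mapsto e\,k_1(W)$ is a surjective $A$-homomorphism from $D$ to the core $p_1(W)/k_1(W)$. Its kernel meets $A$ trivially, since $A$ embeds in the core.
\end{proof}

\begin{nothing}{\bf Inflation and deflation.}\quad
Let $\pi\colon F\to E$ be a surjective $A$-homomorphism. Letting $F$ act via $\pi$, we can view $E$ as an $(F,E)$-biset $\Inf_\pi$ and as an $(E,F)$-biset $\Def_\pi$. Since $E\times_FE\cong E$, one has
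\begin{equation}\label{eqn retract}
  \Def_\pi\Inf_\pi=\id_E\,.
\end{equation}
For an isomorphism $\eta\colon F\to E$ we write $[\eta]:=\Def_\eta$. Its stabilizer is the graph of $\eta$. One has $[\eta][\eta']=[\eta\eta']$, and two isomorphisms $F\to E$ give the same class if and only if they differ by an inner automorphism.
\end{nothing}

\begin{proposition}\label{prop dictionary}
Let $G$ and $H$ be finite groups.

\smallskip
{\rm (a)} If $(U,\phi)\in\calM_{G\times H}$ has invariants $(P,K,\kappa)$ and $(Q,L,\lambda)$, then the core of $\left(\frac{G\times H}{U,\phi}\right)$ is $P\circ_\kappa A\cong Q\circ_\lambda A$.

\smallskip
Now let $(K,\kappa)\in\calM_G^G$ and $(L,\lambda)\in\calM_H^H$, and let $\pi\colon G\times A\to E:=G\circ_\kappa A$ and $\rho\colon H\times A\to F:=H\circ_\lambda A$ be the natural maps.

\smallskip
{\rm (b)} The basis elements of $B_k^A(G,H)$ with invariants $(G,K,\kappa)$ and $(H,L,\lambda)$ are precisely the elements $\Inf_\pi[\eta]\Def_\rho$, where $\eta\colon F\to E$ is an isomorphism. In particular, the two triples are linked if and only if $E\cong F$.

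\smallskip
{\rm (c)} One has $e_{(K,\kappa)}=\Inf_\pi\Def_\pi$, and $\eta\mapsto\Inf_\pi[\eta]\Def_\pi$ induces an isomorphism $\Out_A(E)\to\Gamma_{(G,K,\kappa)}$.
\end{proposition}

\begin{proof}
(a) A point with stabilizing pair $(U,\phi)$ has the stabilizer
\[
  \widehat U=\{((g,a),(h,b))\mid (g,h)\in U,\ b=a\,\phi(g,h)\}
\]
in $(G\times A)\times(H\times A)$. One reads off that $p_1(\widehat U)=P\times A$, $k_1(\widehat U)=N_\kappa$, $p_2(\widehat U)=Q\times A$ and $k_2(\widehat U)=N_\lambda$.

\smallskip
(b) By this computation, the pairs $(U,\phi)$ with the given invariants correspond to the subgroups in \ref{noth core} whose two $A$-sections are $E$ and $F$. Now apply (\ref{eqn factorization}).

\smallskip
(c) The element $\Inf_\pi\Def_\pi$ is the class of $E$ as an $A$-fibered $(G,G)$-biset. Here $g\cdot1\cdot h^{-1}$ lies in $A$ if and only if $gh^{-1}\in K$, and then it equals $\kappa(gh^{-1})$. This proves the first claim. The map in the second claim is surjective by Part~(b). By (\ref{eqn retract}) it is multiplicative, and $[\eta]$ is recovered from its image $x$ as $\Def_\pi\,x\,\Inf_\pi$.
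\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simple fibered biset functors}\label{sec simple}

We now classify the simple functors in terms of $A$-groups. Let $\calD$ be a non-empty class of finite groups which is closed under isomorphisms and sections, and let $\calC_{\calD}$ be the corresponding full subcategory of $\calC$.

\begin{nothing}\label{noth extension}{\bf Extension of functors.}\quad
Let $\Chat_{\calD}$ be the full subcategory of $\Chat$ on the $A$-groups which have a supplement in $\calD$. It contains $\calC_{\calD}$, and it is closed under $A$-sections by Lemma~\ref{lem sections}. By \ref{noth central product} and (\ref{eqn retract}), each of its objects is a retract of an object of $\calC_{\calD}$. Since idempotents split in the category of $k$-modules, restriction is an equivalence between the categories of $k$-linear functors on $\Chat_{\calD}$ and on $\calC_{\calD}$.

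We use this equivalence to evaluate a functor $M$ on $\calC_{\calD}$ at $A$-groups. By Proposition~\ref{prop dictionary}(c), one has $M(G\circ_\kappa A)\cong e_{(K,\kappa)}M(G)$, compatibly with the actions of $\Out_A(G\circ_\kappa A)\cong\Gamma_{(G,K,\kappa)}$.
\end{nothing}

\begin{theorem}\label{thm classification}
Let $E$ and $F$ be objects of $\Chat_{\calD}$ and let $V$ be a simple $k\Out_A(E)$-module.

\smallskip
{\rm (a)} Up to isomorphism there is a unique simple functor $S_{E,V}$ on $\calC_{\calD}$ which satisfies $S_{E,V}(E)\cong V$ and vanishes on all objects of degree less than $\deg E$.

\smallskip
{\rm (b)} If $S_{E,V}(F)\neq0$ then $E$ is isomorphic to an $A$-section of $F$. If there is a surjective $A$-homomorphism $F\to E$ then $S_{E,V}(F)\ne0$.

\smallskip
{\rm (c)} Every simple functor on $\calC_{\calD}$ is of the form in Part~{\rm(a)}. One has $S_{E,V}\cong S_{F,W}$ if and only if some isomorphism $F\to E$ carries $[W]$ to $[V]$.
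\end{theorem}

The proof rests on two lemmas. The first is due to Bouc, see \cite[Sections~2 and~4]{Bouc96}. It applies to the functors from any essentially small $k$-linear category to $k$-modules.

\begin{lemma}\label{lem Bouc}
For each object $E$, evaluation at $E$ induces a bijection between the isomorphism classes of simple functors which do not vanish at $E$ and the isomorphism classes of simple $\End(E)$-modules.
\end{lemma}

\begin{lemma}\label{lem essential}
Let $E$ be an object of $\Chat_{\calD}$, and let $J(E)\subseteq\Bhat(E,E)$ be the span of the transitive bisets whose core has degree less than $\deg E$. Then $J(E)$ is the ideal spanned by the morphisms that factor through objects of $\Chat_{\calD}$ of smaller degree, and
\[
  \Bhat(E,E)=k\Out_A(E)\oplus J(E)\,.
\]
\end{lemma}

\begin{proof}
The first claim follows from (\ref{eqn factorization}) and Lemma~\ref{lem core}. If the core of a transitive $(E,E)$-biset has degree $\deg E$, then $P=Q=E$ and $N=M=1$ in \ref{noth core}. So the basis elements outside $J(E)$ are the classes $[\eta]$ with $\eta\in\Aut_A(E)$.
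\end{proof}

\begin{nothing}{\bf Proof of Theorem~\ref{thm classification}.}\quad
View $V$ as a $\Bhat(E,E)$-module on which $J(E)$ acts as zero, and let $S=S_{E,V}$ be the simple functor given by Lemma~\ref{lem Bouc}.

Suppose that $S(F)\neq0$. A simple functor is generated by each of its non-zero values. Hence $S(F)=\Bhat(F,E)S(E)$ and $S(E)=\Bhat(E,F)S(F)$. Therefore $\Bhat(E,F)\Bhat(F,E)$ does not annihilate $V$ and is not contained in $J(E)$. So some tensor product over $F$ has an orbit with core $E$. By Lemma~\ref{lem core}, $E$ is isomorphic to an $A$-section of $F$. This proves the first half of (b) and the existence in (a). The second half of (b) follows from (\ref{eqn retract}).

If a simple functor $S'$ does not vanish at $E$ but vanishes in all smaller degrees, then $J(E)$ annihilates $S'(E)$. So $S'(E)$ is a simple $k\Out_A(E)$-module, and it determines $S'$ by Lemma~\ref{lem Bouc}. This proves the uniqueness in (a). Applied to an object of smallest degree on which a given simple functor does not vanish, it also proves the first claim in (c).

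Finally, if $S_{E,V}\cong S_{F,W}$, then each of $E$ and $F$ is isomorphic to an $A$-section of the other. So there is an isomorphism $\eta\colon F\to E$, and $[\eta]$ carries $W$ to $V$. The converse follows from the uniqueness in (a).\qed
\end{nothing}

From now on, $\calD$ is the class of all finite groups.

\begin{corollary}\label{cor minimal groups}
If $H$ is a finite group with $S_{E,V}(H)\neq0$, then a section of $H$ is isomorphic to a supplement in $E$. If $H$ is a supplement in $E$, then $S_{E,V}(H)\ne0$. In particular, the minimal groups for $S_{E,V}$ are, up to isomorphism, the smallest supplements in $E$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm classification}(b) to $F=H\times A$, and use Lemma~\ref{lem sections}.
\end{proof}

\begin{proposition}\label{prop reduced}
A pair $(K,\kappa)\in\calM_G^G$ is reduced if and only if $\kappa$ is faithful and $G$ is a smallest supplement in $E:=G\circ_\kappa A$.
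\end{proposition}

\begin{proof}
Since $m(E)\le|G/\ker(\kappa)|$, we have to show that $e_{(K,\kappa)}\in I_G$ if and only if $m(E)<|G|$.

If $e_{(K,\kappa)}\in I_G$, then this basis element occurs as an orbit in a tensor product over some group $H$ with $|H|<|G|$. Its core is $E$. So Lemmas~\ref{lem core} and \ref{lem sections} give $m(E)\le|H|$.

Conversely, let $H$ be a supplement in $E$ with $|H|<|G|$, and let $\pi\colon G\times A\to E$ and $\rho\colon H\times A\to E$ be the natural maps. By (\ref{eqn retract}) we have $e_{(K,\kappa)}=(\Inf_\pi\Def_\rho)(\Inf_\rho\Def_\pi)\in I_G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Supplements of smallest order}\label{sec supplements}

In this section we determine the smallest supplements in an $A$-group $E$. Every supplement contains the finite group $E'$, so this is a problem about abelian groups.

\begin{notation}
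We write $C:=E/E'$ additively and denote the image of $A$ in $C$ by $B$. Thus $C$ is a torsion group and $C/B$ is finite. The map $G\mapsto G/E'$ is a bijection from the supplements in $E$ to the finite subgroups $X\le C$ with $X+B=C$. For a prime $p$ and $n\ge0$ we set
\[
  d_{p,n}:=\dim_{\FF_p}\,p^nC/(p^nB+p^{n+1}C)\,.
\]
\end{notation}

\begin{theorem}\label{thm supplements}
{\rm (a)} There is a finite abelian group $T(E)$, unique up to isomorphism, with $\dim_{\FF_p}p^nT(E)/p^{n+1}T(E)=d_{p,n}$ for all $p$ and $n$. For every supplement $G$ it is a quotient of $G/G'$, and $G$ is a smallest supplement if and only if $G/G'\cong T(E)$. In particular,
\[
  m(E)=|E'|\cdot\prod_{p}\prod_{n\ge0}p^{\,d_{p,n}}\,,
\]
and $m(E)$ divides the order of every supplement.

\smallskip
{\rm (b)} There is a subgroup $D\le C$ whose complements in $C$ are precisely the images of the smallest supplements. If $G$ is a smallest supplement, then the set of all smallest supplements is in bijection with $\Hom(G,A/(G\cap A))$.

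\smallskip
{\rm (c)} A supplement $G$ is a smallest supplement if and only if $G\cap A^{p^n}\le G'G^{p^{n+1}}$ for all primes $p$ and all $n\ge0$.
\end{theorem}

The theorem will follow from a construction which replaces $B$ by a direct summand of $C$.

\begin{lemma}\label{lem psi}
There exist a finite abelian group $T$ and a split epimorphism $\psi\colon C\to T$ with the following properties.

\smallskip
{\rm (i)} $\dim_{\FF_p}p^nT/p^{n+1}T=d_{p,n}$ for all $p$ and $n$.

\smallskip
{\rm (ii)} A subgroup $X\le C$ satisfies $X+B=C$ if and only if $\psi(X)=T$.
\end{lemma}

\begin{proof}
Fix a prime $p$. The $\FF_p$-vector space $W:=C/(B+pC)$ has finite dimension, and it is zero unless $p$ divides $|C:B|$. Set $C[p^n]:=\{x\in C\mid p^nx=0\}$ and let $W_n$ be its image in $W$. Then $0=W_0\le W_1\le\cdots$. The union of this chain is $W$, because $C$ is a torsion group and its elements of order prime to $p$ lie in $pC$. Multiplication by $p^n$ maps $C$ onto $p^nC/(p^nB+p^{n+1}C)$ with kernel $C[p^n]+B+pC$. Hence
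\begin{equation}\label{eqn d}
  d_{p,n}=\dim_{\FF_p}W/W_n\,.
\end{equation}

Choose a basis $w_1,\ldots,w_r$ of $W$ and integers $n_i\ge1$ such that, for every $n$, the $w_i$ with $n_i\le n$ span $W_n$. Lift $w_i$ to $t_i\in C[p^{n_i}]$, and let $\xi_i\colon C\to W\to\ZZ/p\ZZ$ be the $i$-th coordinate. Since $\xi_i$ vanishes on $C[p^{n_i-1}]+pC$, the rule
\[
  p^{n_i-1}x+p^{n_i}C\longmapsto p^{n_i-1}\xi_i(x)
\]
defines a homomorphism $p^{n_i-1}C/p^{n_i}C\to\ZZ/p^{n_i}\ZZ$. The ring $\ZZ/p^{n_i}\ZZ$ is self-injective, so this homomorphism extends to $C/p^{n_i}C$. We obtain $\psi_i\colon C\to\ZZ/p^{n_i}\ZZ$ with $p^{n_i-1}\psi_i(x)=p^{n_i-1}\xi_i(x)$ for all $x$. In other words, $\psi_i$ reduces to $\xi_i$ modulo $p$.

Now let $p$ vary. Let $T$ be the direct sum of all the groups $\ZZ/p^{n_i}\ZZ$, and let $\psi\colon C\to T$ have the components $\psi_i$. Property~(i) follows from (\ref{eqn d}), since both sides count the indices $i$ with $n_i>n$. For each $p$, the composition $C\to T\to T/pT$ is the natural map $C\to C/(B+pC)$, written in coordinates. A subgroup of a finite abelian group $Y$ equals $Y$ if and only if it maps onto $Y/pY$ for every $p$. Applying this to $Y=C/B$ and to $Y=T$ gives (ii).

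Finally, the subgroup generated by all the $t_i$ maps onto each $T/pT$, hence onto $T$. Its order is at most $\prod p^{n_i}=|T|$. So $\psi$ maps it isomorphically onto $T$, and $\psi$ splits.
\end{proof}

\begin{nothing}{\bf Proof of Theorem~\ref{thm supplements}.}\quad
Let $T$ and $\psi$ be as in Lemma~\ref{lem psi}. Set $T(E):=T$ and $D:=\ker(\psi)$. For a finite abelian group $X$, the numbers $|p^nX:p^{n+1}X|$ determine $X$ up to isomorphism, and their product is $|X|$.

\smallskip
(a), (b) By the lemma, the supplements correspond to the finite subgroups $X\le C$ with $\psi(X)=T$. Since $\psi$ splits, those of smallest order are the complements of $D$. This proves (a) and the first claim in (b). If $G$ is a smallest supplement and $X:=G/G'$, then the complements of $D$ are the graphs of the homomorphisms $X\to D$. Moreover, $D\cong C/X\cong E/G\cong A/(G\cap A)$.

\smallskip
(c) Set $X:=G/G'$. From $C=X+B$ we obtain $p^nC=p^nX+p^nB$ and $p^nB+p^{n+1}C=p^nB+p^{n+1}X$. Therefore
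\[
  p^nC/(p^nB+p^{n+1}C)\cong p^nX/\bigl((p^nX\cap p^nB)+p^{n+1}X\bigr)\,.
\]
Taking the product of the orders over all $p$ and $n$, we see that $|X|=|T|$ if and only if
\begin{equation}\label{eqn weak}
  p^nX\cap p^nB\le p^{n+1}X\quad\text{for all $p$ and $n$.}
\end{equation}
This is equivalent to
\begin{equation}\label{eqn strong}
  X\cap p^nB\le p^{n+1}X\quad\text{for all $p$ and $n$.}
\end{equation}
Clearly (\ref{eqn strong}) implies (\ref{eqn weak}). Conversely, assume (\ref{eqn weak}) and let $x\in X\cap p^nB$. If $x\in p^jX$ with $0\le j\le n$, then $x\in p^jX\cap p^jB\le p^{j+1}X$. By induction, $x\in p^{n+1}X$.

The preimages in $E$ of the two sides of (\ref{eqn strong}) are $G\cap A^{p^n}G'=(G\cap A^{p^n})G'$ and $G'G^{p^{n+1}}$. This proves (c).\qed
\end{nothing}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduced pairs}\label{sec reduced}

We can now state the classification in its explicit form. We then use smallest supplements to decompose transitive fibered bisets.

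\begin{theorem}\label{thm main}
{\rm (a)} Let $G$ be a finite group. A pair $(K,\kappa)\in\calM_G^G$ is reduced if and only if $\kappa$ is faithful and
\[
  \kappa^{-1}(A^{p^n})\le G'G^{p^{n+1}}\quad\text{for all primes $p$ and all $n\ge0$.}
\]

{\rm (b)} The assignment $(G,K,\kappa,[V])\mapsto S_{G\circ_\kappa A,V}$ induces a bijection from the linkage classes of quadruples with $(K,\kappa)$ as in Part~{\rm(a)} to the isomorphism classes of simple $A$-fibered biset functors over $k$. The group $G$ is a minimal group for $S_{G\circ_\kappa A,V}$.
\end{theorem}

\begin{proof}
Part~(a) follows from Proposition~\ref{prop reduced} and Theorem~\ref{thm supplements}(c). Every $A$-group has a smallest supplement, so it arises from a reduced triple. By Proposition~\ref{prop dictionary}(b),(c), two quadruples are linked if and only if there is an isomorphism between their $A$-groups which matches the two modules. Part~(b) now follows from Theorem~\ref{thm classification} and Corollary~\ref{cor minimal groups}.
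\end{proof}

\begin{remark}
(a) The criterion involves only finitely many conditions. They hold automatically if $p$ does not divide $|K|$. If $p$ divides $|K|$ and $p^s$ is the $p$-part of $|G|$, it suffices to check $n<s$. Indeed, the right hand side is constant for $n\ge s-1$, and the left hand side decreases with $n$.

\smallskip
(b) Assume that $A$ has finitely many elements of each order. Then the functor $S$ attached to $(G,K,\kappa,[V])$ in \cite[9.1]{BC} is $S_{E,V}$, where $E:=G\circ_\kappa A$. To see this, note from \cite[3.7, 4.3, 6.4, 9.4]{BC} that $G$ is a minimal group for $S$, that $e_{(K,\kappa)}S(G)\cong V$, and that $e_{(L,\lambda)}S(G)=0$ if $|L|>|K|$. Write $S=S_{F,W}$. Then $F$ is isomorphic to an $A$-section of $G\times A$ and $m(F)=|G|$, so $F\cong G\circ_\lambda A$ for some $(L,\lambda)\in\calM_G^G$. Since $S(F)\ne0$, we get $|L|\le|K|$, that is, $\deg F\ge\deg E$. Since $S(E)\cong V$, Theorem~\ref{thm classification} yields $F\cong E$ and $S\cong S_{E,V}$.
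\end{remark}

\begin{theorem}\label{thm decomposition}
Let $(U,\phi)\in\calM_{G\times H}$ have invariants $(P,K,\kappa)$ and $(Q,L,\lambda)$, and set $\hat K:=\ker(\kappa)$ and $\hat L:=\ker(\lambda)$. Let $R$ be a smallest supplement in $E:=P\circ_\kappa A$. Then
\[
  \left(\frac{G\times H}{U,\phi}\right)\cong
  \Ind_P^G\otimes\Inf_{P/\hat K}^P\otimes\Ins_R^{P/\hat K}\otimes
  \Del_R^{Q/\hat L}\otimes\Def^Q_{Q/\hat L}\otimes\Res^H_Q\,,
\]
where $\Ins_R^{P/\hat K}$ and $\Del_R^{Q/\hat L}$ are transitive and link the reduced triple $(R,R\cap A,\incl)$ with the triples induced by $(K,\kappa)$ on $P/\hat K$ and by $(L,\lambda)$ on $Q/\hat L$.

Moreover, if $\left(\frac{G\times H}{U,\phi}\right)$ is an orbit of a tensor product over a finite group $I$, then $|R|$ divides $|I|$.
\end{theorem}

\begin{proof}
By \cite[Proposition~2.8]{BC}, the four outer factors can be split off. What remains is a transitive biset whose invariants are the two induced triples. By Proposition~\ref{prop dictionary}(b), its class is $\Inf_\pi[\eta]\Def_\rho$, with $\pi\colon P/\hat K\times A\to E$ the natural map. Let $\sigma\colon R\times A\to E$ be the multiplication map. By (\ref{eqn retract}),
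\[
  \Inf_\pi[\eta]\Def_\rho=(\Inf_\pi\Def_\sigma)\,(\Inf_\sigma[\eta]\Def_\rho)\,.
\]
The two factors have the stated invariants by Proposition~\ref{prop dictionary}(b). In the situation of the last claim, Lemmas~\ref{lem core} and \ref{lem sections} show that a section of $I$ is isomorphic to a supplement in $E$. Now apply Theorem~\ref{thm supplements}(a).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal groups}\label{sec minimal}

For an ordinary simple biset functor, the minimal group is unique and is a section of every group on which the functor does not vanish. We first describe how the minimal groups of a fibered simple functor are related. Then we determine the groups $A$ for which each of these two properties survives.

An {\em isomorphism of triples} $(H,L,\lambda)\to(H_1,L_1,\lambda_1)$ is a group isomorphism $f\colon H\to H_1$ with $f(L)=L_1$ and $\lambda_1\circ f|_L=\lambda$. We write $\Out(H,L,\lambda)$ for the automorphism group of the triple modulo $\Inn(H)$.

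\begin{theorem}\label{thm count}
Let $(G,K,\kappa)$ be reduced, set $E:=G\circ_\kappa A$, and let $V$ be a simple $k\Out_A(E)$-module.

\smallskip
{\rm (a)} If $S_{E,V}(H)\neq0$ then $|G|$ divides $|H|$. If $H$ is a minimal group for $S_{E,V}$ then $H'\cong G'$ and $H/H'\cong G/G'$.

\smallskip
{\rm (b)} The isomorphism classes of reduced triples linked to $(G,K,\kappa)$ correspond bijectively to the orbits of $\Out_A(E)$ on the smallest supplements in $E$. If $A$ has finitely many elements of each order, then
\[
  \sum_{(H,L,\lambda)}\frac1{|\Out(H,L,\lambda)|}=\frac{|\Hom(G,A/\kappa(K))|}{|\Gamma_{(G,K,\kappa)}|}\,,
\]
where the sum runs over these isomorphism classes.
\end{theorem}

\begin{proof}
(a) This follows from Corollary~\ref{cor minimal groups} and Theorem~\ref{thm supplements}(a).

\smallskip
(b) By Propositions~\ref{prop dictionary}(b) and \ref{prop reduced}, the triples in question are, up to isomorphism, the triples $(H,H\cap A,\incl)$ with $H$ a smallest supplement in $E$. The isomorphisms between two such triples are exactly the restrictions of the $A$-automorphisms of $E$ that map one supplement to the other. Inner automorphisms of $E$ fix each supplement $H$ and restrict to the inner automorphisms of $H$. This gives the bijection, and it shows that the stabilizer of $H$ in $\Out_A(E)$ is $\Out(H,H\cap A,\incl)$. The formula follows by adding the orbit lengths and using Theorem~\ref{thm supplements}(b).
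\end{proof}

\begin{nothing}\label{noth family}{\bf A family of reduced triples.}\quad
Let $z\in A$ have prime order $p$ and let $n\ge2$. Choose distinct primes $q_1,\ldots,q_n$ with $q_i\equiv1\bmod p$ for all $i$ and $q_1\equiv1\bmod p^2$. Let
\[
  P:=\langle x_1,x_2\rangle\times\langle x_3\rangle\times\cdots\times\langle x_n\rangle\,,
\]
where each $x_i$ has order $p$ and $\langle x_1,x_2\rangle$ is the group of unitriangular $3\times3$ matrices over $\FF_p$. We identify $[x_1,x_2]$ with $z$.

Let $Y:=Y_1\times\cdots\times Y_n$, with $Y_i$ cyclic of order $q_i$. Let $x_i$ act on $Y_i$ by an automorphism of order $p$, and trivially on $Y_j$ for $j\neq i$. Set $G:=Y\rtimes P$ and $K:=\langle z\rangle$, and let $\kappa\colon K\to A$ be the inclusion. Since $K\le Z(G)\cap G'$, the triple $(G,K,\kappa)$ is reduced by Theorem~\ref{thm main}(a). The group $G/K\cong\prod_iY_i\rtimes\langle x_i\rangle$ has trivial center, and its abelianization is elementary abelian of order $p^n$.
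\end{nothing}

\begin{theorem}\label{thm uniqueness}
If $A$ has no element of order $p^2$ for any prime $p$, then all minimal groups for a simple $A$-fibered biset functor are isomorphic. Otherwise, for every $n\ge2$, there is a simple functor with at least $2^n$ pairwise non-isomorphic minimal groups.
\end{theorem}

\begin{proof}
Assume first that each $A_p$ is elementary abelian. Let $G$ be a smallest supplement in an $A$-group $E$ and set $K:=G\cap A$. We claim that $K_p=A_p\cap E'E^p$ for every $p$. The inclusion of $K_p$ in the right hand side is Theorem~\ref{thm supplements}(c) with $n=0$. Conversely, $E'E^p=G'G^pA^p$, and all elements of $A^p$ have order prime to $p$. So for $a\in A_p\cap E'E^p$ there is $b\in A$ of order prime to $p$ with $ab\in K$, and then $a\in K$. This proves the claim, and $K$ does not depend on $G$. Every subgroup of $A$ is a direct factor, so we can write $A=K\times A_0$. Then $E=G\times A_0$, and every smallest supplement is isomorphic to $E/A_0$.

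Now let $a\in A$ have order $p^2$. Apply \ref{noth family} with $z:=a^p$ and set $E:=G\circ_\kappa A$. For $I\subseteq\{1,\ldots,n\}$, set $y_i:=x_ia$ if $i\in I$ and $y_i:=x_i$ otherwise. Then $P_I:=\langle y_1,\ldots,y_n\rangle$ contains $z=[y_1,y_2]$, and $P_I/\langle z\rangle$ is elementary abelian of order at most $p^n$. Hence $G_I:=YP_I$ is a supplement of order at most $|G|$. So it is a smallest supplement, and $|P_I|=p^{n+1}$.

The group $Y_j$ is the unique Sylow $q_j$-subgroup of $G_I$. The centralizer of $\prod_{j\neq i}Y_j$ in $G_I$ is $Y\langle y_i,z\rangle$, and its Sylow $p$-subgroup $\langle y_i,z\rangle$ is cyclic if and only if $i\in I$. So the $2^n$ groups $G_I$ are pairwise non-isomorphic. They are minimal groups for $S_{E,V}$, for any simple module $V$.
\end{proof}

\begin{theorem}\label{thm sections}
The following are equivalent:

\smallskip
{\rm (i)} $A$ has no element of order $p^3$ for any prime $p$.

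\smallskip
{\rm (ii)} For every simple functor $S$ and every finite group $H$ with $S(H)\neq0$, some section of $H$ is a minimal group for $S$.

\smallskip
{\rm (iii)} For every finite group $H$, the ideal $I_H$ is spanned by the morphisms that factor through proper sections of $H$.
\end{theorem}

\begin{proof}
Assume (i). We first show that if a supplement $G$ in $E$ is not a smallest one, then a proper section of $G$ is isomorphic to a supplement. By Theorem~\ref{thm supplements}(c), there is $x\in G\cap A^{p^n}$ with $x\notin G'G^{p^{n+1}}$, for some $p$ and $n$. Passing to the $p$-part of $x$, we may assume that $x=a^{p^n}$ with $a\in A_p$. Since $x\ne1$, we have $n\le1$ by (i).

If $n=0$, there is a normal subgroup $G_0$ of index $p$ in $G$ with $x\notin G_0$. Then $G=G_0\langle x\rangle$, so $G_0$ is a supplement.

If $n=1$, then $a$ has order $p^2$, and the image of $x$ in $G/G'G^{p^2}$ has order $p$. As $\ZZ/p^2\ZZ$ is self-injective, there is a homomorphism $\chi\colon G\to\langle a\rangle$ with $\chi(x)=x$. Then $g\mapsto g\chi(g)^{-1}$ is a homomorphism $G\to E$ whose image is a supplement and whose kernel contains $x$.

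By induction, every supplement has a section isomorphic to a smallest supplement. Together with Corollary~\ref{cor minimal groups}, this gives (ii). For (iii), consider a basis element of $B_k^A(H,H)$ that occurs in a tensor product over a group of order less than $|H|$, and let $E$ be its core. Then $m(E)<|H|$, and $E$ is an $A$-section of $H\times A$. By Lemma~\ref{lem sections} and what we have just shown, a smallest supplement $R$ in $E$ is isomorphic to a proper section of $H$. The basis element factors through $R$ by Theorem~\ref{thm decomposition}.

\smallskip
Now let $a\in A$ have order $p^3$, and consider the group
\[
  H:=\langle x,y\mid x^{p^3}=y^p=1,\ yxy^{-1}=x^{1+p^2}\rangle
\]
of order $p^4$. Its center $K=\langle x^p\rangle$ is cyclic, has index $p^2$, and lies in every maximal subgroup. Its derived subgroup is the subgroup of order $p$ of $K$. Hence every proper subgroup and every proper quotient of $H$ is abelian.

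Define $\kappa(x^p):=a^p$ and $E:=H\circ_\kappa A$. The elements $xa^{-1}$ and $y$ of $E$ have order $p$, and their commutator is central of order $p$. So they generate a supplement of order at most $p^3$. Thus $H$ is not a smallest supplement, and $e_{(K,\kappa)}\in I_H$. Since $E$ is not abelian, no proper section of $H$ is isomorphic to a supplement. As $S_{E,V}(H)\ne0$, statement (ii) fails. By Lemma~\ref{lem core}, all basis elements occurring in a tensor product over a proper section of $H$ have an abelian core. The core of $e_{(K,\kappa)}$ is $E$, so (iii) fails as well.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The structure of $\Gamma_{(G,K,\kappa)}$}\label{sec Gamma}

Let $(K,\kappa)\in\calM_G^G$ and $E:=G\circ_\kappa A$, so that $\Ebar=G/K$. We identify $\Gamma_{(G,K,\kappa)}$ with $\Out_A(E)$. Its structure then follows from the classical description of the automorphisms of a group extension, see \cite{Wells}. Let $c\in H^2(\Ebar,A)$ be the class of $E$, and let $\Out(\Ebar)_c$ be its stabilizer. For $\theta\in\Ebar^*$, define $\alpha_\theta\in\Aut_A(E)$ by $\alpha_\theta(e):=\theta(eA)e$, and let $\iota(\theta)$ be its class in $\Out_A(E)$.

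\begin{proposition}\label{prop sequence}
There is an exact sequence
\[
  1\to Z(E)/A\to Z(\Ebar)\stackrel{\beta}{\longrightarrow}\Ebar^*\stackrel{\iota}{\longrightarrow}\Gamma_{(G,K,\kappa)}\to\Out(\Ebar)_c\to1\,,
\]
where $\beta(eA)(xA):=[e,x]$. If $\kappa$ is faithful, then $\iota$ is injective if and only if $Z(G/K)=Z(G)/K$.
\end{proposition}

\begin{proof}
An automorphism of $\Ebar$ lifts to an $A$-automorphism of $E$ if and only if it fixes $c$, and the lifts of the identity are the maps $\alpha_\theta$. Moreover, $\Inn(E)$ maps onto $\Inn(\Ebar)$. This gives exactness at the last two terms. One has $\alpha_\theta=c_e$ if and only if $eA\in Z(\Ebar)$ and $\theta=\beta(eA)$. The kernel of $\beta$ is $Z(E)/A$ by definition. Finally, if $\kappa$ is faithful then $Z(E)=Z(G)A$.
\end{proof}

\begin{remark}
Up to replacing $\theta$ with $\theta^{-1}$, the map $\iota$ is the one defined in \cite[7.1]{BC}, where it is stated to be injective for faithful $\kappa$. This fails already for $A=\{\pm1\}$, $G=D_8$ and $K=Z(G)$. Here $E=D_8$ and $\Gamma_{(G,K,\kappa)}\cong\Out(D_8)$ has order $2$, while $(G/K)^*$ has order $4$.
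\end{remark}

\begin{theorem}\label{thm nonsplit}
If $A\neq1$, there is a reduced triple $(G,K,\kappa)$ for which
\[
  1\to(G/K)^*\stackrel{\iota}{\longrightarrow}\Gamma_{(G,K,\kappa)}\to\Out(G/K)_c\to1
\]
is exact and does not split.
\end{theorem}

\begin{proof}
Take the triple from \ref{noth family} with $n=2$. Since $Z(G/K)=1$, the sequence is exact. The group $\Aut(Y_1)$ is cyclic of order divisible by $p^2$. So it has an element $\sigma_1$ such that $\sigma_1^p$ is the action of $x_1$ on $Y_1$. This element commutes with the action of $P$. Hence there is $\sigma\in\Aut_A(E)$ which acts as $\sigma_1$ on $Y_1$ and trivially on $Y_2$ and $P$.

Define $\theta\in(G/K)^*$ by $\theta(x_1K):=1$ and $\theta(x_2K):=z$. Comparing values on $Y$, $x_1$ and $x_2$ shows that
\[
  c_{x_1}=\sigma^p\alpha_\theta\,.
\]
So the class $\gamma$ of $\sigma$ in $\Gamma_{(G,K,\kappa)}$ satisfies $\gamma^p=\iota(\theta)^{-1}\neq1$, and its image $\bar\gamma$ in $\Out(G/K)_c$ satisfies $\bar\gamma^p=1$.

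Since $\sigma$ acts trivially on the abelianization of $G/K$, it commutes with $\alpha_{\theta'}$ for all $\theta'\in(G/K)^*$. The group $(G/K)^*$ has exponent $p$. Therefore every preimage $\gamma\,\iota(\theta')$ of $\bar\gamma$ has $p$-th power $\gamma^p\neq1$, and no splitting exists.
\end{proof}

For $p=2$ one can take $q_1=5$ and $q_2=3$, which gives a group $G$ of order $120$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec examples}

We close by specializing the results. The first case covers the unit group of every field.

\begin{corollary}\label{cor fields}
Assume that all finite subgroups of $A$ are cyclic. A pair $(K,\kappa)\in\calM_G^G$ is reduced if and only if $\kappa$ is faithful and, for every prime $p$,
\[
  K_p\le
  \begin{cases}
    G', & \text{if $A_p$ is infinite,}\\
    G'G^{\,p|A_p|/|K_p|}, & \text{if $A_p$ is finite.}
  \end{cases}
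\]
\end{corollary}

\begin{proof}
Let $\kappa$ be faithful. The elements of $K$ of order prime to $p$ lie in $G^{p^{n+1}}$ for all $n$. So the conditions at $p$ in Theorem~\ref{thm main}(a) concern only $K_p$. If $A_p$ is infinite then it is divisible, and they say that $K_p\le G'G^{p^{n+1}}$ for all $n$. This means that $K_p\le G'$. If $|A_p|/|K_p|=p^t$, then $K_p\cap\kappa^{-1}(A^{p^n})$ equals $K_p$ for $n\le t$ and $K_p^{p^{n-t}}$ for $n\ge t$. Hence the condition for $n=t$ implies all the others.
\end{proof}

The corollary contains the three earlier results quoted in the introduction. If each $A_p$ is trivial or infinite, it gives the condition $K\le G'$ of \cite{BC}. If $|A|=p$, it gives $K\le G'G^p$, which for a central subgroup of order $p$ is Romero's condition $K\le\Phi(G)$. If $A$ and $G$ are cyclic $p$-groups and $K\ne1$, it gives the condition $|A|<|G|$ of \cite{AC}.

\begin{example}
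For other groups $A$, being reduced depends on $\kappa$ and not only on $K$. Let $A=\langle a\rangle\times\langle b\rangle$, with $a$ of order $p$ and $b$ of order $p^2$. Let $G$ be cyclic of order $p^2$, and let $K=\langle x\rangle$ have order $p$. The pair with $\kappa(x)=a$ is reduced. The pair with $\kappa(x)=b^p$ is not, since it violates the condition for $n=1$.
\end{example}

\begin{example}
Let the fiber group be $\CC^\times$, let $G=D_8$ and $K=Z(G)$, and let $\kappa$ be faithful. In Proposition~\ref{prop sequence} the map $\beta$ is bijective, so $\Gamma_{(G,K,\kappa)}\cong\mathrm{GL}_2(\FF_2)$. By Theorem~\ref{thm supplements}(b), $E$ has four smallest supplements. Three are dihedral and one is quaternion. The formula in Theorem~\ref{thm count}(b) reads $\frac12+\frac16=\frac46$.
\end{example}

\begin{example}
Let $A$ be arbitrary and let $H$ be a finite abelian group. Then $S_{E,V}(H)\neq0$ if and only if $E$ is abelian and $T(E)$ is isomorphic to a quotient of $H$. The condition is necessary by Corollary~\ref{cor minimal groups} and Theorem~\ref{thm supplements}(a), because every section of $H$ is isomorphic to a quotient of $H$. It is sufficient by Theorem~\ref{thm classification}(b), because $E$ then has a supplement isomorphic to $T(E)$ and is a quotient of $H\times A$. By Lemma~\ref{lem Bouc}, the isomorphism classes of these pairs $(E,V)$ parametrize the simple modules of the algebra $B_k^A(H,H)$.
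\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
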